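# Reductions and N-fold Bäcklund–Darboux Transformations for Super KdV Type Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized super KdV (gsKdV) equation is known to reduce to the super KdV equations of Kupershmidt and of Geng and Wu. We show that these are the first two members of an infinite family of local reductions, labelled by a polynomial $P$. The family contains every reduction that expresses one fermionic field locally through the other fields, and the same classification holds for the generalized super modified KdV (gsmKdV) equation. A Miura type substitution leads from the equation labelled $P$ to the one labelled $Q$ exactly when $P/Q$ is the square of a polynomial. We then construct $N$-fold Bäcklund–Darboux transformations in closed form for every reduction and every positive flow of both hierarchies. Multi-soliton solutions follow.

*Key words:* Darboux transformations; Bäcklund transformations; differential reductions; super KdV equations

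*2020 Mathematics Subject Classification:* 35Q53; 37K10; 37K35

## 1 Introduction

The Korteweg–de Vries (KdV) equation can be coupled to anticommuting fields in several ways without losing its integrability. Kupershmidt [7] found a super KdV (sKdV) equation with one fermionic field in 1984, together with its modified (smKdV) version. Geng and Wu [5] found another one in 2010. Holod and Pakuliak [6] studied the gsKdV equation

$$u_t=u_{xxx}-6uu_x+6(\xi_x\eta-\xi\eta_x)_x,\qquad \xi_t=A\xi,\qquad \eta_t=A\eta, \tag{1.1}$$

where $u$ is even, $\xi$ and $\eta$ are odd, and $A=4\partial^3-6u\partial-3u_x$.

Bäcklund–Darboux transformations (BDTs) for (1.1) were obtained by Xue and Liu [11] and by Zhou [14]. Kupershmidt's smKdV equation was treated in [13], and Babalic and Carstea [2] computed solutions of his sKdV equation with up to three solitons. The work closest to ours is that of Xue, Wang and Liu [12]. They introduced the gsmKdV equation and identified the Kupershmidt and Geng–Wu equations with the reductions $\xi=\eta$ and $\xi=\eta_{xx}-u\eta$ of (1.1). They also gave a one-step BDT for each of these two reductions and for its modification. They left the $N$-fold transformations and the multi-soliton solutions open.

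We extend their results from two reductions to all reductions, and from one step to $N$ steps.

1. The local reductions $\xi=F(u,\eta)$ of (1.1) correspond bijectively to polynomials $P(z)$, through $\xi=P(L)\eta$, where $L$ is the Lax operator (Theorem 3.3). The known cases are $P=1$ and $P=z$. The gsmKdV equation has the same classification (Theorem 3.7).
2. We determine which reduced equations are related by Miura type substitutions (Proposition 3.6). If $P$ has degree at least two and simple roots, no such substitution connects its equation with either known one.
3. For all $P$, all $N$ and all positive flows we give an $N$-fold BDT that preserves the reduction (Theorems 4.4 and 5.1).

The unreduced transformation we start from is a graded version of the known vectorial binary Darboux transformation [8, 9], with a Sylvester equation as in [4]. Iterated application of the Lax operator is familiar from constrained KP hierarchies [1], where it produces nonlocal functions. Two facts make our construction possible. The functions $L^k\eta$ are local because $\eta$ is odd, and each reduction carries a local linear map from eigenfunctions to adjoint eigenfunctions.

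Section 2 collects the tools. Section 3 classifies the reductions. Sections 4 and 5 treat the BDTs for the gsKdV and gsmKdV hierarchies. Section 6 gives the solitons, and Section 7 concludes.

## 2 Preliminaries

Fields take values in a complex Grassmann algebra, and $\partial=\partial_x$. The *degree* of a monomial is the number of its odd factors, and $O(d)$ stands for terms of degree at least $d$. The *linear part* of an expression is its component of degree one. The letter $\mathcal K$ denotes a differential operator with coefficients $O(2)$, which may change from line to line. Inspection of the lowest degree shows that $1+\mathcal K$ is injective.

We use the usual calculus of pseudo-differential operators [3]. Put

$$H=\partial^2-u,\qquad L=H-\xi\partial^{-1}\circ\eta,\qquad L^*=H-\eta\partial^{-1}\circ\xi .$$

The gsKdV hierarchy consists of the commuting flows

$$L_t=[B,L],\qquad \xi_t=B\xi,\qquad \eta_t=-B^*\eta,\qquad B=4(L^{m/2})_+, \tag{2.1}$$

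where $t=t_m$ and $m=1,3,5,\dots$. For $m=3$ we have $B=A-6\xi\eta$, and (2.1) is (1.1). The interchange $\xi\leftrightarrow\eta$ is a symmetry of (2.1). It sends $L$ to $L^*$ and $B$ to $-B^*$.

Let $\{f,h\}$ be the bilinear differential expression defined by $\partial\{f,h\}=f\,Bh-(B^*f)h$. Then

$$\partial^{-1}\circ fB=\{f,\cdot\}+\partial^{-1}\circ(B^*f),\qquad (B\circ\alpha\partial^{-1}\circ f)_-=(B\alpha)\partial^{-1}\circ f. \tag{2.2}$$

To keep track of integration constants, we call $(h,c)$ a *pair* if $c_x=\eta h$. Here $h$ may have either parity. We call $(f,g)$ an *adjoint pair* if $f$ is even and $g_x=\xi f$. For such pairs we write

$$Lh=Hh-\xi c,\qquad L^*f=Hf-\eta g,\qquad \langle f,h\rangle=fh_x-f_xh-gc,$$

$$\dot h=h_t-Bh,\qquad \dot c=c_t-\{\eta,h\},\qquad \dot f=f_t+B^*f,\qquad \dot g=g_t-\{f,\xi\}.$$

A pair or an adjoint pair *evolves* if both of its dotted quantities vanish.

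**Lemma 2.1.** *If $(h,c)$ is a pair, then so is $(\dot h,\dot c)$, and $(\partial_t-B)Lh=L\dot h$. The analogous statement holds for adjoint pairs. Moreover,*

$$\langle f,h\rangle_x=f\,Lh-(L^*f)h,\qquad \langle f,h\rangle_t=\{f,Lh\}-\{L^*f,h\}, \tag{2.3}$$

*where the second identity assumes that both pairs evolve.*

*Proof.* Differentiation gives $\dot c_x=\eta\dot h$ and the first identity in (2.3). By (2.2),

$$(\partial_t-B)Lh-L\dot h=(L_t-[B,L])_+h=0.$$

The adjoint statement follows by symmetry.

The difference of the two sides of the second identity therefore has zero $x$-derivative, identically in $f$ and $h$. It is a bilinear form in $(g,f,f_x,\dots)$ and $(c,h,h_x,\dots)$. Inspection of the highest derivatives shows that it equals $k\,gc$ for a differential polynomial $k$. Then $k_x=0$ and $k\xi=0$, so $k=0$. ∎

An *eigenfunction* is an evolving pair $(\psi,\phi)$ with $\psi$ even and $L\psi=\lambda\psi$, $\lambda\in\mathbb C$. These conditions are compatible by Lemma 2.1, and they form the $3\times3$ spectral problem of [11, 12] for $(\psi,\psi_x,\phi)^T$. An *adjoint eigenfunction* is an evolving adjoint pair with $L^*f=\lambda f$.

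The next lemma is the standard binary dressing [8, 9]. We include a proof because odd entries will also occur.

**Lemma 2.2.** *Let $\psi$, $f$ be columns whose entries all have the same parity, with $\psi_t=B\psi$ and $f_t=-B^*f$. Let $\Omega$ be an invertible matrix with even entries such that $\Omega_x=f\psi^T$ and $\Omega_t=\{f,\psi^T\}$. Put*

$$\alpha^T=\psi^T\Omega^{-1},\qquad T=1-\alpha^T\partial^{-1}\circ f,\qquad \tilde B=(TBT^{-1})_+ .$$

*Then $\alpha_t=\tilde B\alpha$ and $T_t=\tilde BT-TB$. If $h_t=Bh$, $\omega_x=fh$ and $\omega_t=\{f,h\}$, then $\tilde h=h-\alpha^T\omega$ satisfies $\tilde h_t=\tilde B\tilde h$.*

*Proof.* We have $(TB-\tilde BT)_+=((TBT^{-1})_-T)_+=0$. Hence (2.2) gives

$$T_t+TB-\tilde BT=(\tilde B\alpha-\alpha_t)^T\partial^{-1}\circ f,\qquad \tilde h_t-\tilde B\tilde h=(\tilde B\alpha-\alpha_t)^T\omega .$$

Take for $h$ an entry of $\psi$, and for $\omega$ the corresponding column of $\Omega$. Then $\tilde h=0$. Thus $(\tilde B\alpha-\alpha_t)^T\Omega=0$, and all claims follow. ∎

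Finally, anticommutativity allows certain differential equations to be solved locally.

**Lemma 2.3.** *Assign real weights to $u,\xi,\eta$, with $[\partial]=1$ and $[u]>0$. Let $\Phi$ be a differential polynomial in which every monomial has weight at most $[\xi]$ and has exactly one more $\eta$-factor than it has $\xi$-factors. Then $\xi=\Phi$ has a unique solution $\xi=F(u,\eta)$ that is an odd differential polynomial, and*

$$\xi-\Phi=(1+\mathcal K)(\xi-F). \tag{2.4}$$

*Proof.* Put $F^{0}=0$ and $F^{j+1}=\Phi|_{\xi=F^{j}}$. All monomials of $F^{j}$ have weight at most $[\xi]$, and $F^{j+1}-F^{j}=O(2j+1)$.

A nonzero monomial of degree $d$ in $u,\eta$ contains $d$ different derivatives of $\eta$. Its weight is therefore at least $d[\eta]+d(d-1)/2$, which exceeds $[\xi]$ for large $d$. So the sequence is eventually constant, and its limit $F$ is a solution. Expanding $\Phi$ about $\xi=F$ gives (2.4), which implies uniqueness. ∎

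## 3 Reductions of super KdV type hierarchies

### 3.1 Reductions of the gsKdV hierarchy

Define differential polynomials in $u,\xi,\eta$ by

$$\eta_0=\eta,\qquad c_k=\sum_{i+j=k-1}\eta_i\,\eta_{j,x},\qquad \eta_{k+1}=H\eta_k-\xi c_k .$$

In terms of $X=\sum_{k\ge0}\eta_kz^{-k-1}$ and $C=\sum_{k\ge0}c_kz^{-k-1}$, this recursion reads

$$C=XX_x,\qquad HX-\xi C=zX-\eta. \tag{3.1}$$

Since $X$ is odd, $X^2=0$ and $XC=0$.

**Lemma 3.1.** *We have $C_x=\eta X$. Thus each $(\eta_k,c_k)$ is a pair, and $\eta_{k+1}=L\eta_k$. These pairs evolve under (1.1).*

*Proof.* By (3.1), $C_x=XX_{xx}=X(uX+zX-\eta+\xi C)=\eta X$.

For $m=3$ we have $B\eta=A\eta$, so $\dot\eta_0=0$. Suppose that $\dot\eta_k=0$. By Lemma 2.1, $\dot c_k$ has zero derivative. It is a differential polynomial without constant term, so it vanishes. The same lemma then gives $\dot\eta_{k+1}=0$. ∎

Let $P(z)=\sum_{k=0}^np_kz^k\in\mathbb C[z]$, and let $\operatorname{res}$ denote the coefficient of $z^{-1}$. Consider the constraint $\xi=P(L)\eta$, that is,

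$$\xi=\sum_kp_k\eta_k=\operatorname{res}PX. \tag{3.2}$$

With $[u]=2$, $[\eta]=\frac32-n$ and $[\xi]=\frac32+n$, the weight of $\eta_k$ is $\frac32-n+2k$. Lemma 2.3 therefore turns (3.2) into $\xi=F_P(u,\eta)$, where $F_P$ is a differential polynomial with linear part $P(H)\eta$.

Call $F(u,\eta)$ *admissible* if it is an odd polynomial in $\eta,\eta_x,\dots$ whose coefficients are smooth functions of finitely many of $u,u_x,\dots$ on a connected domain. We say that $\xi=F$ is a *reduction* of a flow if $(\xi-F)_t$ vanishes identically after the substitution $\xi=F$.

The next lemma uses the symbolic representation of differential polynomials (see [10] for its graded version).

**Lemma 3.2.** *Suppose that $u_t=u_{xxx}-6uu_x+O(2)$ and $\eta_t=A\eta+O(3)$. Let $Z$ be admissible with $Z_t=(A+\mathcal K)Z$. Then the linear part of $Z$ is $R(H)\eta$ for some polynomial $R$, and $Z=0$ if $R=0$.*

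*Proof.* Let $Z_d\neq0$ be the component of lowest degree. It satisfies $Z_{d,t}=AZ_d$, with the terms $O(2)$ and $O(3)$ of the flow omitted. Represent $Z_d$ by a skew-symmetric polynomial in $k_1,\dots,k_d$, where $k_i$ stands for differentiation of the $i$-th odd factor. Its part $\hat Z$ of highest order in the $k_i$ satisfies

$$\Big(\sum k_i^3-\big(\sum k_i\big)^3\Big)\hat Z=0 .$$

Hence $d=1$, and $Z_1=S\eta$ for a differential operator $S$ with $S_t=[A,S]$.

Every pseudo-differential solution of this equation has a constant leading coefficient, and each $H^{j/2}$ is a solution. So $S=\sum_js_jH^{j/2}$ with constants $s_j$. Since $S=S_+$,

$$0=[S,H]=\sum_{j>0,\ j\text{ odd}}s_j\,[(H^{j/2})_+,H].$$

These commutators are the KdV flows. They have distinct orders $j$ and are therefore linearly independent. Thus $S$ is a polynomial in $H$. ∎

**Theorem 3.3.** *For an admissible $F$ the following are equivalent:*

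*(a) $\xi=F$ is a reduction of (1.1);*

*(b) $\xi=F$ is a reduction of every flow (2.1);*

*(c) $F=F_P$ for a polynomial $P$, which is then unique.*

*Proof.* (c)⇒(a). By Lemma 3.1, $\xi-\operatorname{res}PX$ is annihilated by $\partial_t-B$. Insert (2.4) and put $\xi=F_P$. The result is $(1+\mathcal K)\big[(\xi-F_P)_t|_{\xi=F_P}\big]=0$, which gives (a).

(a)⇒(c). For any reduction $F$ of (1.1), the expression $(\xi-F)_t$ vanishes at $\xi=F$, and its terms containing $\xi$ are $A\xi+O(3)$. Therefore

$$(\xi-F)_t=(A+\mathcal K)(\xi-F). \tag{3.3}$$

On the reduction we have $F_t=AF$. By Lemma 3.2 the linear part of $F$ is $P(H)\eta$, and this determines $P$. Now write (3.3) for $F_P$ and substitute $\xi=F$. Lemma 3.2 applies to $Z=F-F_P$ and gives $Z=0$.

(a)⇒(b). Apply $\partial_{t_m}$ to (3.3) and put $\xi=F$. Since the flows commute, $Z=(\xi-F)_{t_m}|_{\xi=F}$ satisfies the hypothesis of Lemma 3.2. In lowest degree the $m$-th flow is $H_{t_m}=[B_0,H]$, $\xi_{t_m}=B_0\xi$, $\eta_{t_m}=B_0\eta$, where $B_0=4(H^{m/2})_+=-B_0^*$. This system preserves $\xi=P(H)\eta$. So $Z$ has no linear part, and $Z=0$.

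The implication (b)⇒(a) is trivial. ∎

Reductions of the form $\eta=F(u,\xi)$ are classified by symmetry. Each $P$ thus gives an equation

$$\mathrm{sKdV}_P:\qquad u_t=u_{xxx}-6uu_x+6(F_{P,x}\,\eta-F_P\,\eta_x)_x,\qquad \eta_t=A\eta, \tag{3.4}$$

with a Lax pair and a hierarchy of commuting local flows.

**Reduction 3.4.** The polynomials $P=1$ and $P=z$ give $\xi=\eta$ and $\xi=\eta_{xx}-u\eta$. These are the two reductions of [12].

**Reduction 3.5.** Let $P$ be quadratic and put $\chi=P(H)\eta$. Then (3.2) is $\xi=\chi-p_2\xi\eta\eta_x$, so $F_P=(1-p_2\eta\eta_x)\chi$. The cubic term drops out of (3.4), which becomes

$$u_t=u_{xxx}-6uu_x+6(\chi_x\eta-\chi\eta_x)_x,\qquad \eta_t=A\eta,$$

$$\chi=p_2\big(\eta_{xxxx}-2u\eta_{xx}-2u_x\eta_x+(u^2-u_{xx})\eta\big)+p_1(\eta_{xx}-u\eta)+p_0\eta .$$

We next compare the equations (3.4) with one another. A *substitution* is a transformation by differential polynomials in which $\tilde u=u+O(2)$ is even and $\tilde\eta$ is odd with nonzero linear part.

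**Proposition 3.6.** *Let $P,Q\neq0$. A substitution carrying $\mathrm{sKdV}_P$ to $\mathrm{sKdV}_Q$ exists if and only if $P=QR^2$ for a polynomial $R$.*

*Proof.* Suppose that a substitution exists. By Lemma 3.2, $\tilde\eta=R(H)\eta+O(3)$. In the equation for $\tilde u$, take the terms of degree two that are free of $u$, and pass to symbols in $k,l$. The source term of (3.4) has symbol $3(k^2-l^2)(P(k^2)+P(l^2))$. Let $U$ be the symbol of the corresponding terms of $\tilde u-u$. Since $4(k^3+l^3)-(k+l)^3=3(k^2-l^2)(k-l)$, we obtain

$$P(k^2)+P(l^2)+(k-l)U=R(k^2)R(l^2)\big(Q(k^2)+Q(l^2)\big).$$

Setting $k=l$ gives $P=QR^2$.

Conversely, constant factors are absorbed by the symmetry $(\xi,\eta)\mapsto(\xi/s,s\eta)$ of (1.1). By composition it then suffices to treat $P=(z-z_0)^2Q$. Put $P_1=(z-z_0)Q$ and

$$h=\operatorname{res}P_1X,\qquad c=1+\operatorname{res}P_1C,\qquad \sigma=h/c .$$

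As $c-1$ is nilpotent, $\sigma$ is a differential polynomial. By Lemma 3.1 and (3.2), the pair $(h,c)$ evolves and $Lh=z_0h$. It follows that $\xi=(H-z_0)\sigma+\eta\sigma\sigma_x$. Define

$$\tilde u=u-2(\sigma\eta)_x,\qquad \tilde\xi=\sigma,\qquad \tilde\eta=(H-z_0)\eta-\sigma\eta\eta_x,\qquad T=1-\sigma\partial^{-1}\circ\eta .$$

With $b=\eta\sigma_x-\eta_x\sigma-z_0$ one has

$$\xi-\tilde H\sigma=\sigma b,\qquad H\eta+b\eta=\tilde\eta,\qquad b_x-\eta\xi=-\tilde\eta\sigma .$$

Hence

$$\tilde HT-TL=\sigma b\,\partial^{-1}\circ\eta+\sigma\partial^{-1}\circ\big((H\eta)-\eta\xi\,\partial^{-1}\circ\eta\big)=\sigma\partial^{-1}\circ\tilde\eta\,T,$$

that is, $\tilde LT=TL$.

Lemma 2.2 with $(\psi,f,\Omega)=(h,\eta,c)$ gives $\tilde L_t=[\tilde B,\tilde L]$ and $\sigma_t=\tilde B\sigma$. The negative part of this Lax equation yields $(\partial^j\sigma)(\tilde\eta_t+\tilde B^*\tilde\eta)=0$ for all $j$. The linear parts of the $\partial^j\sigma$ contain arbitrarily high derivatives of $\eta$, so $\tilde\eta_t=-\tilde B^*\tilde\eta$. Thus the new fields solve (1.1).

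Finally, $\tilde\xi-F_Q(\tilde u,\tilde\eta)$ has linear part $P_1(H)\eta-Q(H)(H-z_0)\eta=0$. It vanishes by (3.3) and Lemma 3.2. ∎

### 3.2 Reductions of the gsmKdV hierarchy

The Miura transformation of [12] is

$$u=q_x+q^2-\tfrac12(\delta_x\zeta-\delta\zeta_x),\qquad \eta=\zeta_x+q\zeta,\qquad \xi=\delta_x+q\delta. \tag{3.5}$$

Put $y=q+\frac12\delta\zeta$ and $y^+=q-\frac12\delta\zeta$. Introduce invertible even functions $\psi_0,f_0$ and odd functions $\phi_0,g_0$ by

$$\psi_{0,x}=y\psi_0,\qquad \phi_0=\zeta\psi_0,\qquad f_{0,x}=y^+f_0,\qquad g_0=\delta f_0. \tag{3.6}$$

Then (3.5) says that $(\psi_0,\phi_0)$ is a pair and $(f_0,g_0)$ is an adjoint pair, with

$$L\psi_0=0,\qquad L^*f_0=0,\qquad \langle f_0,\psi_0\rangle=0. \tag{3.7}$$

Conversely, such pairs determine $(q,\zeta,\delta)$ through (3.6).

By Lemma 2.1, evolution of the pairs preserves (3.7). It therefore induces polynomial flows on $(q,\zeta,\delta)$ that lift (2.1). Such lifts are unique, because $\partial+2q$ and $\partial+q$ are injective on differential polynomials. They are thus the flows of the gsmKdV hierarchy. For $m=3$ this is the gsmKdV equation [12],

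$$q_t=(q_{xx}-2q^3+3qe)_x+\tfrac32e_{xx},\quad \zeta_t=A'\zeta+3e\zeta_x-\tfrac32e_x\zeta,\quad \delta_t=A'\delta+3e\delta_x-\tfrac32e_x\delta .$$

Here $e=\delta_x\zeta-\delta\zeta_x$, and $H'$, $A'$ denote $H$, $A$ with $u$ replaced by $q^2-q_x$.

Define

$$\zeta_0=\zeta,\qquad \zeta_{k+1}=\langle f_0,\eta_k\rangle/f_0=\eta_{k,x}-y^+\eta_k-c_k\delta .$$

By (2.3), $(\partial+y^+)\zeta_k=\eta_k$ for all $k$. Hence

$$(\partial+y^+)\Big(\delta-\sum_kp_k\zeta_k\Big)=\xi-\sum_kp_k\eta_k. \tag{3.8}$$

Apply Lemma 2.3 to $(q,\delta,\zeta)$ with $[q]=1$, $[\zeta]=\frac12-n$ and $[\delta]=\frac12+n$. It turns $\delta=\sum p_k\zeta_k$ into $\delta=G_P(q,\zeta)$, where $G_P$ is a differential polynomial with linear part $P(H')\zeta$.

**Theorem 3.7.** *Each constraint $\delta=G_P$ is a reduction of all positive gsmKdV flows, and (3.5) carries it to $\xi=F_P$. Every reduction $\delta=G$ of the gsmKdV equation with $G(q,\zeta)$ admissible has this form, for a unique $P$.*

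*Proof.* By (2.4) and (3.8),

$$(\partial+q+\mathcal K)(\delta-G_P)=(1+\mathcal K)(\xi-F_P).$$

So $\delta=G_P$ implies $\xi=F_P$. Differentiate this identity in $t_m$ and put $\delta=G_P$. The right-hand side vanishes by Theorem 3.3. Injectivity of $\partial+q$ in the lowest degree then shows that $(\delta-G_P)_{t_m}$ vanishes.

For the converse, note that $q^2-q_x$ solves KdV when $q$ solves mKdV, and that the KdV flows remain linearly independent under this substitution. Hence Lemma 3.2 and (3.3) hold, with the same proofs, for $(q,\zeta,\delta,H',A')$. The linear part of $G$ is therefore $P(H')\zeta$ for a unique $P$, and the lemma applied to $G-G_P$ gives $G=G_P$. ∎

For example, $G_1=\zeta$ and $G_z=\zeta_{xx}+(q_x-q^2)\zeta-\frac12\zeta_{xx}\zeta_x\zeta$, in agreement with [12].

## 4 Bäcklund–Darboux transformations for the gsKdV hierarchy and its reductions

Fix a solution of any flow (2.1). For $i=1,\dots,N$, take eigenfunctions $(\psi_i,\phi_i)$ with eigenvalues $\lambda_i$ and adjoint eigenfunctions $(f_i,g_i)$ with eigenvalues $\mu_i$. Collect them into columns $\psi,\phi,f,g$, and put $\Lambda=\operatorname{diag}(\lambda_i)$ and $M=\operatorname{diag}(\mu_i)$. Let $\Omega$ be an invertible matrix with even entries such that

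$$\Omega_x=f\psi^T,\qquad \Omega_t=\{f,\psi^T\},\qquad \Omega\Lambda-M\Omega=\langle f,\psi^T\rangle. \tag{4.1}$$

If $\lambda_j\ne\mu_i$, then by (2.3) the entry $\Omega_{ij}=\langle f_i,\psi_j\rangle/(\lambda_j-\mu_i)$ meets all three conditions.

**Proposition 4.1.** *The fields*

$$\tilde u=u-2(\ln\det\Omega)_{xx},\qquad \tilde\xi=\xi-\psi^T\Omega^{-1}g,\qquad \tilde\eta=\eta-\phi^T\Omega^{-1}f \tag{4.2}$$

*solve the same flow. For any pair $(h,c)$ and any column $\omega$ with $\omega_x=fh$, the functions*

$$\tilde h=h-\psi^T\Omega^{-1}\omega,\qquad \tilde c=c-\phi^T\Omega^{-1}\omega \tag{4.3}$$

*form a pair for the new fields, and*

$$\tilde L\tilde h=Lh-\psi^T\Omega^{-1}\big(M\omega+\langle f,h\rangle\big). \tag{4.4}$$

*The new pair evolves if $(h,c)$ evolves and $\omega_t=\{f,h\}$.*

*Proof.* Differentiation gives $\tilde c_x=\tilde\eta\tilde h$. Put $\alpha^T=\psi^T\Omega^{-1}$ and $a=\alpha^Tf=(\ln\det\Omega)_x$. Then $\alpha_x^T=\psi_x^T\Omega^{-1}-a\alpha^T$, and the last equation in (4.1) gives

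$$\psi^T\Lambda\Omega^{-1}=\alpha^TM+a\psi_x^T\Omega^{-1}-(\alpha^Tf_x)\alpha^T-(\alpha^Tg)\phi^T\Omega^{-1}.$$

Differentiating $\alpha_x^T$ and using this relation, we get $\tilde H\alpha^T=\alpha^TM+\tilde\xi\phi^T\Omega^{-1}$. Consequently

$$\tilde H\tilde h=Hh-\alpha^T(M\omega+fh_x-f_xh)-\tilde\xi\phi^T\Omega^{-1}\omega .$$

Subtracting $\tilde\xi\tilde c$ gives (4.4).

The same calculation applies to the operators $(h,c,\omega)=(1,\partial^{-1}\circ\eta,\partial^{-1}\circ f)$, with differentiation read as left multiplication by $\partial$. It then says that $\tilde LT=TL$. Lemma 2.2 gives the Lax equation for $\tilde L$. With $(h,\omega)=(\xi,g)$ it also gives $\tilde\xi_t=\tilde B\tilde\xi$. The equation for $\tilde\eta$ follows from the symmetry

$$(\xi,\psi,\phi,\Lambda,\Omega)\leftrightarrow(\eta,f,g,M,\Omega^T). \tag{4.5}$$

For the last claim, Lemma 2.2 gives $\tilde h_t=\tilde B\tilde h$. The expression $\tilde c_t-\{\tilde\eta,\tilde h\}$, with the bracket formed from $\tilde B$, is linear in $\omega,h,h_x,\dots$, and its $x$-derivative vanishes identically in $h$. It therefore has the form $k^T\omega$. It vanishes when $(h,c)=(\psi_j,\phi_j)$ and $\omega$ is the $j$-th column of $\Omega$, since then $\tilde h=\tilde c=0$. Hence $k=0$. ∎

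If $(h,c)$ is an eigenfunction with eigenvalue $\lambda\notin\{\mu_i\}$, we take $\omega=(\lambda-M)^{-1}\langle f,h\rangle$. Then (4.3) is an eigenfunction for the new fields, with the same eigenvalue. This defines the Darboux matrix.

Now let $\xi=F_P$. To preserve this constraint, the adjoint eigenfunctions must be tied to the eigenfunctions. Given $\lambda$, even variables $f,f'$ and an odd variable $\theta$, define a series $\Theta$ in $z^{-1}$ and an odd quantity $g$ by

$$(z-\lambda)\Theta=\theta+fX_x-f'X-gC,\qquad g=\operatorname{res}P\Theta. \tag{4.6}$$

These equations determine $g$, because its coefficient $1+\operatorname{res}\frac{PC}{z-\lambda}$ differs from $1$ by a nilpotent element. Put

$$\psi=f+\operatorname{res}PX\Theta,\qquad \psi'=f'+\operatorname{res}PX_x\Theta,\qquad \phi=\theta+\operatorname{res}PC\Theta. \tag{4.7}$$

The matrix of the linear map $(f,f',\theta)\mapsto(\psi,\psi',\phi)$ is the identity plus a nilpotent matrix with entries $O(1)$. Its inverse is thus polynomial in $\lambda$ and in the derivatives of $u,\eta$. Apply the inverse to an eigenfunction $(\psi,\psi_x,\phi)$, and call the resulting $(f,g)$ its *companion*.

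The remaining difficulty is that integration constants could change $P$. We exclude this by computing with generic data. Fix distinct $\lambda_1,\dots,\lambda_N$. Let $\mathcal R$ be the algebra of polynomials in odd indeterminates $\partial^j\eta$, $\phi_i$, with coefficients rational in even indeterminates $\partial^ju$, $\psi_i$, $\psi_i'$, $\Omega_{ii}$. Extend $\partial$ to $\mathcal R$ by

$$\partial\psi_i=\psi_i',\qquad \partial\psi_i'=(u+\lambda_i)\psi_i+F_P\phi_i,\qquad \partial\phi_i=\eta\psi_i,\qquad \partial\Omega_{ii}=f_i\psi_i,$$

where $f_i=\psi_i+O(2)$ comes from the companion. An identity in $\mathcal R$ holds for all Grassmann-valued data for which the denominators occurring in it are invertible. Let $\partial_0$ be the part of $\partial$ that preserves the degree. The rest of $\partial$ raises the degree.

**Lemma 4.2.** *The derivation $\partial_0$ is injective in every positive degree. In particular, an element of $\mathcal R$ that is $O(1)$ and has zero $x$-derivative vanishes.*

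*Proof.* Let $\partial_0Z=0$. Inspection of the highest derivatives shows that $Z$ involves none of the $\partial^ju$, $\partial^j\eta$. Then $\partial_0Z=\eta\mathsf Y_0Z+u\mathsf UZ+\mathsf VZ$, where

$$\mathsf Y_k=\sum_i\lambda_i^k\psi_i\frac{\partial}{\partial\phi_i},\qquad \mathsf U=\sum_i\psi_i\frac{\partial}{\partial\psi_i'},\qquad \mathsf V=\sum_i\Big(\psi_i'\frac{\partial}{\partial\psi_i}+\lambda_i\psi_i\frac{\partial}{\partial\psi_i'}+\psi_i^2\frac{\partial}{\partial\Omega_{ii}}\Big).$$

Hence $\mathsf Y_0Z=\mathsf VZ=0$. Since $[\mathsf V,[\mathsf V,\mathsf Y_k]]=\mathsf Y_{k+1}$, every $\mathsf Y_k$ annihilates $Z$. The Vandermonde determinant of the $\lambda_i$ is nonzero, so $Z$ is independent of all $\phi_i$. Thus $Z$ has degree zero. ∎

**Proposition 4.3.** *The companion of an eigenfunction is an adjoint eigenfunction with the same eigenvalue. It satisfies $f'=f_x$, $\Theta_x=fX$ and $\langle f,\psi\rangle=0$.*

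*Proof.* Consider the linear system

$$f_x=f',\qquad Hf=\lambda f+\eta g,\qquad \theta_x=\eta f, \tag{4.8}$$

with $g$ given by (4.6). Differentiating (4.6), and using (3.1) and $C_x=\eta X$, we find

$$(z-\lambda)(\Theta_x-fX)=-(g_x-\xi f)C .$$

Divide by $z-\lambda$, multiply by $P$ and take the residue. This gives $\big(1+\operatorname{res}\frac{PC}{z-\lambda}\big)(g_x-\xi f)=0$. Hence $g_x=\xi f$ and $\Theta_x=fX$.

From (4.7) we now get $\psi_x=\psi'$, $\phi_x=\eta\psi$ and

$$H\psi=\lambda f+\eta g+\operatorname{res}P\big((zX-\eta+\xi C)\Theta-fC\big).$$

Multiplication of (4.6) by $X$ gives $zX\Theta=\lambda X\Theta+X\theta+fC$. Therefore $H\psi=\lambda\psi+\xi\phi$. So (4.7) is an invertible gauge transformation from (4.8) to the spectral problem, and every companion satisfies (4.8).

We finish in $\mathcal R$. The element $\langle f,\psi\rangle$ is $O(2)$ and has zero derivative, so it vanishes.

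By Lemma 2.1, $\dot g_x=\xi\dot f$ and $H\dot f=\lambda\dot f+\eta\dot g$. In degree zero we have $f=\psi$ and $B^*=-B$, so both $\dot f$ and $\dot g$ are $O(1)$. If they are not both zero, let $d$ be the lowest degree occurring in them. Their components of degree $d$ satisfy

$$\partial_0\dot g_d=0,\qquad \partial_0\big(\psi^2\,\partial_0(\dot f_d/\psi)\big)=0 .$$

Both components vanish by Lemma 4.2, a contradiction. ∎

**Theorem 4.4.** *Let $(u,\eta)$ solve any flow (2.1) under the reduction $\xi=F_P$. Let $(\psi_i,\phi_i)$, $i=1,\dots,N$, be eigenfunctions with distinct eigenvalues $\lambda_i$, and let $(f_i,g_i)$ be their companions. Define*

$$\Omega_{ij}=\frac{\langle f_i,\psi_j\rangle}{\lambda_j-\lambda_i}\quad(i\ne j),\qquad d\Omega_{ii}=f_i\psi_i\,dx+\{f_i,\psi_i\}\,dt,$$

*with arbitrary even integration constants. Wherever $\Omega$ is invertible, the fields (4.2) satisfy $\tilde\xi=F_P(\tilde u,\tilde\eta)$. Hence*

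$$\tilde u=u-2(\ln\det\Omega)_{xx},\qquad \tilde\eta=\eta-\phi^T\Omega^{-1}f$$

*solve the same reduced flow.*

*Proof.* By (2.3) and Proposition 4.3, conditions (4.1) hold with $M=\Lambda$. It suffices to prove the constraint in $\mathcal R$. Let $\theta$ and $\Theta$ now denote the columns formed from the $N$ companions.

First we claim that

$$\Omega-\Omega^T=\operatorname{res}P\Theta\Theta^T. \tag{4.9}$$

By (4.7), both sides have derivative $f\psi^T-\psi f^T$. Both vanish in degree zero, so Lemma 4.2 proves the claim.

Next apply (4.3) to $(h,c,\omega)=(X,C,\Theta)$:

$$\tilde X=X-\psi^T\Omega^{-1}\Theta,\qquad \tilde C=C-\phi^T\Omega^{-1}\Theta .$$

By (4.6), $\Lambda\Theta+\langle f,X\rangle=z\Theta-\theta$. Put $\hat\eta=\eta-\psi^T\Omega^{-1}\theta$. Proposition 4.1, together with (3.2) and (4.6), gives

$$\tilde C_x=\tilde\eta\tilde X,\qquad \tilde H\tilde X-\tilde\xi\tilde C=z\tilde X-\hat\eta,\qquad \operatorname{res}P\tilde X=\tilde\xi. \tag{4.10}$$

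Using $CX=0$, (4.7) and (4.9), we also have

$$\begin{aligned}\operatorname{res}P\tilde C\tilde X&=-\psi^T\Omega^{-1}(\phi-\theta)+\phi^T\Omega^{-1}(\psi-f)+\phi^T\Omega^{-1}(\Omega-\Omega^T)(\Omega^T)^{-1}\psi\\&=\psi^T\Omega^{-1}\theta-\phi^T\Omega^{-1}f=\tilde\eta-\hat\eta .\end{aligned} \tag{4.11}$$

Let $E=\tilde C-\tilde X\tilde X_x$, so that $\tilde C\tilde X=E\tilde X$. Then (4.10) and (4.11) yield

$$E_x=\tilde\eta\tilde X-\tilde X\tilde X_{xx}=(\tilde\eta-\hat\eta)\tilde X+\tilde\xi\tilde C\tilde X=\big(\operatorname{res}(PE\tilde X)+\tilde\xi E\big)\tilde X .$$

Suppose that $E\neq0$, and let $d\ge2$ be the lowest degree occurring in any coefficient of this series. The right-hand side is $O(d+2)$. So $\partial_0$ annihilates the components of degree $d$, which contradicts Lemma 4.2.

Thus $E=0$, and $\hat\eta=\tilde\eta$ by (4.11). Therefore $\tilde X,\tilde C$ satisfy the recursion (3.1) for the new fields, and the last equation of (4.10) is the constraint (3.2) for these fields. By (2.4), $\tilde\xi=F_P(\tilde u,\tilde\eta)$. ∎

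**Remark 4.5.** For $P=1$ the companion is $(f,g)=(\psi,\phi)$. For $P=z$ it is $f=\psi-\eta\phi$, $g=\lambda\phi+\eta_xf-\eta f_x$, so that

$$\frac gf=\eta_x-\frac{\psi_x}{\psi}\eta+(\lambda+\eta\eta_x)\frac{\phi}{\psi}.$$

These are the two choices made for $N=1$ in [12, Section 4].

**Remark 4.6.** Let $N=1$, $u=2w_x$, $\Delta=-f_1\psi_1/\Omega$ and $\tilde w=w+\Delta$. Eliminating the eigenfunctions from (4.2) gives the binary Bäcklund transformation of [11, 12]. By Theorem 4.4 it closes on $(w,\eta)$ for every $P$:

$$(\tilde\eta-\eta)_x=\frac\Delta2(\tilde\eta+\eta)+\frac{\Delta_x}{2\Delta}(\tilde\eta-\eta),$$

$$\Delta_{xx}=2(\lambda_1+\tilde w_x+w_x)\Delta-\frac{\Delta^3}{2}+\frac{\Delta_x^2}{2\Delta}+F_P(u,\eta)\,\tilde\eta-F_P(\tilde u,\tilde\eta)\,\eta .$$

## 5 Bäcklund–Darboux transformations for the gsmKdV hierarchy and its reductions

Let $(q,\zeta,\delta)$ solve a positive gsmKdV flow. For its Miura image, choose data as in Proposition 4.1, with $\Lambda$ and $M$ invertible. Put

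$$r=M^{-1}(f_x-yf+g\zeta),\qquad s=\Lambda^{-1}(\psi_x-y^+\psi-\delta\phi),$$

$$\tau=1-\psi^T\Omega^{-1}r,\qquad \tau^+=1-s^T\Omega^{-1}f .$$

**Theorem 5.1.** *Wherever $\Omega$, $\tau$ and $\tau^+$ are invertible, the fields*

$$\tilde q=q+\tfrac12\big(\ln(\tau\tau^+)\big)_x,\qquad \tilde\zeta=\frac{\zeta-\phi^T\Omega^{-1}r}{\tau},\qquad \tilde\delta=\frac{\delta-s^T\Omega^{-1}g}{\tau^+} \tag{5.1}$$

*solve the same flow, and their Miura image is (4.2). If $\delta=G_P(q,\zeta)$ and the data are those of Theorem 4.4, then $\tilde\delta=G_P(\tilde q,\tilde\zeta)$.*

*Proof.* Choose the pairs (3.6) so that they evolve. Transform them by (4.3) and by its image under (4.5), using

$$\omega=-M^{-1}\langle f,\psi_0\rangle=\psi_0r,\qquad \omega^+=\Lambda^{-1}\langle f_0,\psi\rangle=f_0s .$$

With $v=\Omega^{-1}\omega$ and $b^T=(\omega^+)^T\Omega^{-1}$, the results are

$$\tilde\psi_0=\psi_0-\psi^Tv,\qquad \tilde\phi_0=\phi_0-\phi^Tv,\qquad \tilde f_0=f_0-b^Tf,\qquad \tilde g_0=g_0-b^Tg .$$

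By Proposition 4.1 they are an eigenfunction and an adjoint eigenfunction for (4.2), with eigenvalue zero. With $a=(\ln\det\Omega)_x$ we have

$$\tilde\psi_{0,x}=\psi_{0,x}-\psi_x^Tv-a\tilde\psi_0,\qquad \tilde f_{0,x}=f_{0,x}-b^Tf_x-a\tilde f_0 .$$

Hence

$$\langle\tilde f_0,\tilde\psi_0\rangle=\langle f_0,\psi_0\rangle-(\omega^+)^T\Lambda v+b^TM\omega+b^T(\Omega\Lambda-M\Omega)v=0 .$$

So (3.7) holds for the new pairs. They define a gsmKdV solution through (3.6), and this solution is (5.1).

Now let $\delta=G_P$, and let $(\bar f,\bar g)$ be the companion of $(\psi_0,\phi_0)$. The ratio $\bar\delta=\bar g/\bar f$ is a differential polynomial in $q,\zeta$. Proposition 4.3 gives $\bar f_x/\bar f=y-\bar\delta\zeta$, and therefore $(\partial+y)\bar\delta=\xi=(\partial+y)G_P$ identically in $q,\zeta$. Injectivity of $\partial+y$ on differential polynomials gives $\bar\delta=G_P$. We may thus take $(f_0,g_0)=(\bar f,\bar g)$.

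All quantities above then lie in the algebra $\mathcal R$ built on the distinct eigenvalues $0,\lambda_1,\dots,\lambda_N$. By Theorem 4.4 and by (3.8) for the new fields, the odd element $\tilde f_0\big(\tilde\delta-\sum p_k\tilde\zeta_k\big)$ has zero derivative. It vanishes by Lemma 4.2, and (2.4) gives $\tilde\delta=G_P(\tilde q,\tilde\zeta)$. ∎

## 6 Exact solutions

Take the seed $u=\eta=0$ for the $m$-th flow. Then $X=C=0$, and we may choose

$$\lambda_i=k_i^2,\qquad \psi_i=f_i=e^{k_ix+4k_i^mt},\qquad \phi_i=\theta_i,\qquad g_i=P(k_i^2)\theta_i,$$

with distinct numbers $k_i>0$ and odd constants $\theta_i$. Theorem 4.4 gives, for every $P$, the $N$-soliton solution

$$u=-2(\ln\det\Omega)_{xx},\qquad \eta=-\theta^T\Omega^{-1}\psi,$$

$$\Omega_{ii}=d_i+\frac{\psi_i^2}{2k_i},\qquad \Omega_{ij}=\frac{\psi_i\psi_j}{k_i+k_j}+\frac{P(k_i^2)\,\theta_i\theta_j}{k_i^2-k_j^2}\quad(i\neq j).$$

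If the constants $d_i$ are positive, the numerical part of $\Omega$ is a positive diagonal matrix plus a Gram matrix. The solution is then smooth for all real $x,t$.

The one-soliton solution is independent of $P$, like the common solution of the Kupershmidt and Geng–Wu equations found in [12]. The dependence on $P$ appears at $N=2$:

$$\det\Omega=\Omega_{11}\Omega_{22}-\frac{\psi_1^2\psi_2^2}{(k_1+k_2)^2}-\frac{P(k_1^2)+P(k_2^2)}{(k_1+k_2)^2(k_1-k_2)}\,\theta_1\theta_2\,\psi_1\psi_2 .$$

For $P=-1$ and $m=3$ this agrees with the two-soliton tau function of [2], after reversing $t$ and rescaling the parameters.

For the modified hierarchies take the seed $q=\zeta=0$. Then $r_i=s_i=\psi_i/k_i$, and Theorem 5.1 gives

$$q=\tfrac12\partial\ln\big[(1-\psi^T\Omega^{-1}r)(1-r^T\Omega^{-1}\psi)\big],\qquad \zeta=-\frac{\theta^T\Omega^{-1}r}{1-\psi^T\Omega^{-1}r},$$

wherever the two factors under the logarithm are invertible.

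## 7 Conclusions and discussions

We have classified the local reductions of the gsKdV and gsmKdV equations that eliminate one fermionic field, and determined the substitutions between the reduced sKdV equations. Every reduction extends to all positive flows and is preserved by an explicit $N$-fold BDT. For the positive flows, this also settles the problem of $N$-fold transformations and multi-soliton solutions raised in [12].

The classification concerns constraints that are solved for one field and do not depend explicitly on $x$ or $t$. Implicit constraints, such as those with linear part $Q(H)\xi=P(H)\eta$, are not covered. We have also not treated the negative flows or the Hamiltonian structures of the new equations.
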